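\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[hcentering, hscale=0.7, vscale=0.78]{geometry}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{notat}{Notation}
\swapnumbers
\newtheorem{step}{Step}

\newlist{enumthm}{enumerate}{1}
\setlist[enumthm,1]{label=\textup{(\roman*)}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\C}{\mathbf{C}}
\DeclareMathOperator{\Z}{\mathbf{Z}}
\DeclareMathOperator{\Aut}{Aut}
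\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}

\begin{document}
\title[Cosets in periodic groups]{Cosets of Finite Exponent and
  Anticentral Elements in Periodic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $N$ be a locally graded normal subgroup of a periodic group.
  We prove that $N$ is locally finite if the elements of one of its
  cosets have bounded order, and that $N$ is also locally solvable
  if they are all conjugate. The first theorem extends the solution
  of the restricted Burnside problem to groups with a splitting
  automorphism of arbitrary order. The second shows in particular
  that every locally finite group with an anticentral element is
  locally solvable. Both depend on the classification of the finite
  simple groups.
\end{abstract}

\maketitle

\section{Definition}
Groups may be infinite. A group is \emph{locally graded} if each of
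its nontrivial finitely generated subgroups has a proper subgroup of
finite index. Locally finite, locally solvable and residually finite
groups all have this property.

\begin{prop}\label{equiv}
  For $N\unlhd G$, $a\in G$ and $n\geq 1$, these two conditions are
  equivalent:
  \begin{enumthm}
  \item $g^n=1$ for all $g\in aN$.
  \item $a^n=1$, and $x^{a^{n-1}}\dotsm x^ax=1$ for all $x\in N$.
  \end{enumthm}
  Both hold if $a^n=1$ and $aN\subseteq a^G$.
\end{prop}
\begin{proof}
  For every $d\geq 1$ we have
  \begin{equation}\label{power}
    (ax)^d=a^d\,x^{a^{d-1}}\dotsm x^ax .
  \end{equation}
  This gives the equivalence. The last assertion holds because
  conjugate elements have the same order.
\end{proof}

\begin{defi}
  Under the conditions of Proposition~\ref{equiv} we say that $aN$
  \emph{has exponent dividing $n$}. We say that $aN$ is
  \emph{fused} in $G$ if $aN\subseteq a^G$. As in~\cite{Lad}, the
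  element $a$ is \emph{anticentral} if $aG'$ is fused.
\end{defi}

An automorphism satisfying~(ii) is known as a \emph{splitting
automorphism of order $n$}. Being fused and having exponent dividing
$n$ both pass to factor groups of $G$, and to normal subgroups of
$G$ contained in $N$. The exponent condition also passes to every
$a$-invariant subgroup of $N$.

Our aim is to show that in a periodic locally graded group, a coset
$aN$ of finite exponent forces $N$ to be locally finite
(Theorem~\ref{finite}), and a fused coset forces $N$ to be locally
solvable (Theorem~\ref{solvable}).

\section{Examples}
The examples below describe what was known before and explain our
hypotheses.

\begin{example}\label{finitecase}
  A finite group with an anticentral element is solvable, by a
  theorem of Ladisch~\cite{Lad}. Guralnick and
  Navarro~\cite[Theorem~B]{GN} proved the following more general
  statement, which we shall use for almost simple groups:
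  \emph{if $G$ is finite and $aN$ is fused in $G$, then $N$ is
  solvable.} They also showed that $N$ has a normal $p$-complement
  if, in addition, $a$ is a $p$-element.
\end{example}

Ersoy~\cite{Er12} took up the problem of extending Ladisch's theorem
to infinite groups, where the basic question is whether a locally
finite group with an anticentral element is locally solvable. She
later proved that a locally finite group with a splitting
automorphism of odd order is locally solvable~\cite{Er16}. This
settles the question for anticentral elements of odd order. To our
knowledge the general case has remained open. Infinite groups in
which every element outside $G'$ is anticentral were studied by
Herzog, Longobardi and Maj~\cite{HLM}.

The next two examples show why the question cannot be answered by
applying the finite theorem to finite subgroups.

\begin{example}
  Let $H=\gen{a}\times A_5$ with $a$ of order $30$. All elements of
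  $aA_5$ have order $30$. Hence they become conjugate in $\Sym(H)$
  under the regular representation. So a coset of a finite
  nonsolvable $a$-invariant subgroup can lie in the class of $a$.
\end{example}

\begin{example}
  The group $Q=\gen{a}\ltimes C_3$, where $a$ has order $4$ and
  inverts $C_3$, is a group of units in a rational quaternion
  division algebra. So it acts fixed point freely on
  $\mathbb{Z}^4$. Let $V=\mathbb{Z}^4\otimes C_{2^\infty}$ and
  $G=Q\ltimes V$. Then $G$ is locally finite and $G'=C_3V$. As $a-1$
  is surjective on $V$, the $2$-element $a$ is anticentral. But $G'$
  has no normal $2$-complement. Thus the second half of
  Example~\ref{finitecase} is false for locally finite groups.
\end{example}

Cosets of finite exponent occur in several classical theorems.

\begin{example}
  If $a=1$, then $N$ itself has finite exponent. Locally graded
  groups of finite exponent are locally finite, by Zelmanov's
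  solution of the restricted Burnside problem~\cite{Ze90,Ze91} and
  the reduction of Hall and Higman~\cite{HH}. The infinite free
  Burnside groups show that ``locally graded'' cannot be omitted.
\end{example}

\begin{example}
  By Baire's theorem, a periodic profinite group has an open normal
  subgroup with a coset of finite exponent. These groups are locally
  finite by the work of Wilson~\cite{Wi83} and Zelmanov~\cite{Ze92}.
  Wilson's reduction uses the periodicity of the whole profinite
  group. In our situation only a dense subgroup will be periodic.
\end{example}

\begin{example}
  A finite group with a splitting automorphism of prime order is
  nilpotent (Kegel~\cite{Ke}). So for prime $n$, local finiteness is
  a question about pro-$p$ groups, where Zelmanov's methods apply
  directly. For general $n$, most of our work concerns prosolvable
  groups that are not virtually pronilpotent.
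\end{example}

Periodicity is needed in both theorems. For the first this is shown
by the infinite dihedral group, and for the second by the following
examples.

\begin{example}
  Let $N=\mathbf{SL}(2,\overline{\FF}_p)$, let $a$ be the Frobenius
  automorphism, and put $G=\gen{a}\ltimes N$. By Lang's theorem,
  $a^N=aN$. So $a$ is anticentral in the locally graded group $G$,
  and $G'=N$ is locally finite but not locally solvable.
\end{example}

\begin{example}\label{hotel}
  It is not even enough that $a$ has finite order and $N$ is locally
  finite. Let $G=\Sym(\mathbb{N})\ltimes A_5^{\mathbb{N}}$, and let
  $N$ consist of the finitely supported elements of the base group.
  Let $a\in A_5^{\mathbb{N}}$ take every value infinitely often.
  Every element of $aN$ does the same, so $aN$ is fused in $G$.
\end{example}

\section{Finiteness}
We deal first with nonabelian composition factors, then with pro-$p$
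groups, and then with prosolvable groups.

\begin{notat}
  A finite group $F$ has a normal series in which each factor is
  either solvable or a direct product of nonabelian simple groups.
  The least possible number of factors of the second kind is the
  \emph{nonsolvable length} $\lambda(F)$; see~\cite{KS}.
\end{notat}

\begin{lem}\label{bounded}
  Let $\Gamma=\gen{a}F$ be finite, where $F\unlhd\Gamma$ and $aF$
  has exponent dividing~$n$.
  \begin{enumthm}
  \item The orders of the nonabelian composition factors of $F$ are
    bounded in terms of $n$.
  \item $2^{\lambda(F)}$ divides $n$.
  \end{enumthm}
\end{lem}
\begin{proof}
  Larsen and Shalev~\cite{LS} proved that if a nontrivial word $w$
  takes the value $1$ with probability at least $\varepsilon>0$ in a
  finite group, then the orders of the nonabelian composition
  factors of that group are bounded in terms of $w$ and
  $\varepsilon$. For~(i), apply this to $\Gamma$ with $w=x^n$ and
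  $\varepsilon=1/n$.

  For~(ii) we adapt an argument of Hall and Higman~\cite{HH} to
  cosets. We drop the exponent hypothesis and show by induction on
  $\abs{\Gamma}$ that $aF$ has an element of order divisible by
  $2^{\lambda}$, where $\lambda=\lambda(F)\geq1$. We may factor out
  the solvable radical of $\Gamma$. The socle $M$ of $\Gamma$ is
  then a product of nonabelian simple groups, and $M\leq F$. Let $K$
  be the kernel of the action of $\Gamma$ on these simple factors.
  Outer automorphism groups of finite simple groups are solvable, so
  $K/M$ is solvable and $\lambda(FK/K)\geq\lambda-1$. By induction,
  some $g\in aF$ has a cycle on the factors whose length $d$ is
  divisible by $2^{\lambda-1}$.

  Let $S$ be a factor in this cycle. For $x\in S$, the element
  $(gx)^d$ acts on $S$ as $g^dx$, by~\eqref{power}. Every finite
  nonabelian simple group has a class of involutions that is
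  invariant under all automorphisms~\cite[Lemma~12.1]{FKS}. So some
  $\beta\in g^dS$ centralizes an involution $t\in S$, and one of
  $\beta$ and $\beta t$ acts on $S$ with even order. For the
  corresponding $x$, the order of $gx$ is divisible by $2d$.
\end{proof}

The next lemma combines known Lie methods. We obtain an identity
from the coset as Wilson and Zelmanov do~\cite{WZ}, and remove the
coprime part of the automorphism as Shalev does~\cite{Sh}. Two
theorems on a Lie algebra $L$ over $\FF_p$ are needed.
\begin{itemize}
\item (Bahturin and Zaicev~\cite{BZ}) If $c$ is an automorphism of
  $L$ of finite order prime to $p$, and $\C_L(c)$ satisfies a
  nontrivial polynomial identity, then so does $L$.
\item (Zelmanov~\cite{Ze17}) If $L$ satisfies a nontrivial
  polynomial identity and has a finite generating set in which all
  commutators, including those of weight one, are ad-nilpotent, then
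  $L$ is nilpotent.
\end{itemize}

\begin{lem}\label{prop}
  Let $P$ be a pro-$p$ group with a continuous splitting
  automorphism $a$ of order $n$. If $P$ has a dense $a$-invariant
  subgroup that is finitely generated and periodic, then $P$ is
  finite.
\end{lem}
\begin{proof}
  Let $b$ and $c$ be the $p$-part and the $p'$-part of $a$, and let
  $q$ be the $p$-part of~$n$. The pro-$p$ group $Q=\gen{b}\ltimes P$
  also has a dense finitely generated periodic subgroup, and $c$
  acts on $Q$. For $x\in C=\C_P(c)$ we have $(bx)^n=(ax)^n=1$, and
  so $(bx)^q=1$.

  Let $I$ be the augmentation ideal of $\FF_p[[Q]]$, and put
  $Q_i=Q\cap(1+I^i)$. By means of $x\mapsto x-1$, the sum
  $L=\bigoplus Q_i/Q_{i+1}$ is a restricted Lie subalgebra of
  $\bigoplus I^i/I^{i+1}$, generated as such by $Q_1/Q_2$
  \cite[Chapters~11 and~12]{DDMS}.

  For $1\leq i\leq q$ let $x_i\in C\cap Q_{d_i}$, with image $\xi_i$
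  in $Q_{d_i}/Q_{d_i+1}$. Taking products in increasing order, we
  have
  \[ \sum_{J\subseteq\{1,\dots,q\}}(-1)^{q-\abs{J}}
       \Bigl(b\prod_{i\in J}x_i\Bigr)^{q}=0 . \]
  Expand the left side in $b-1$ and the $x_i-1$. Only the monomials
  involving every $x_i-1$ survive. If $\sigma\in S_q$ has $k$
  descents, then $(x_{\sigma(1)}-1)\dotsm(x_{\sigma(q)}-1)$ has
  coefficient $\binom{2q-1-k}{q}\equiv1\pmod p$. All other surviving
  monomials lie in $I^{d_1+\dots+d_q+1}$. Hence
  $\sum_\sigma\xi_{\sigma(1)}\dotsm\xi_{\sigma(q)}=0$. By the
  linearization of $\ad(\xi^q)=(\ad\xi)^q$, this gives
  \[ \sum_{\sigma\in S_q}
       [\eta,\xi_{\sigma(1)},\dots,\xi_{\sigma(q)}]=0
       \quad\text{for all }\eta\in L . \]
  As the action of $c$ is coprime, $\C_L(c)$ is spanned by images of
  elements of $\C_Q(c)$. Its derived algebra is therefore spanned by
  images of elements of $C$, and satisfies the identity just found.
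  So $\C_L(c)$ satisfies a nontrivial identity, and then so does
  $L$.

  Choose finitely many generators of the dense periodic subgroup of
  $Q$. A Lie commutator in their images is zero or the image of an
  element of finite order. It is thus nilpotent in
  $\bigoplus I^i/I^{i+1}$, and hence ad-nilpotent. By Zelmanov's
  theorem only finitely many of these commutators are nonzero. Their
  $p^j$-th powers, $j\geq0$, span $L$. So $L$ is finite, and $Q$ is
  finite.
\end{proof}

We also need an observation of Giudici, Praeger and
Spiga~\cite{GPS}. A cycle of an element is \emph{regular} if its
length is the order of that element.

\begin{lem}\label{affine}
  An invertible affine transformation $h$ of a finite vector space
  has a regular cycle.
\end{lem}
\begin{proof}
  Write the affine space as $\{v\in W\mid\varphi(v)=1\}$, where $h$
  acts linearly on $W$ and fixes the linear form $\varphi$. It
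  suffices to find $v$ with $\varphi(v)\neq0$ whose annihilator is
  the minimal polynomial of $h$. In each primary component of $W$,
  the vectors whose annihilator is larger than that of the component
  form a proper subspace. The form $\varphi$ is nonzero on exactly
  one component, and no vector space is a union of two proper
  subspaces. So $v$ can be chosen one component at a time.
\end{proof}

Recall the structure of a finite solvable primitive linear group $H$
over an algebraically closed field~\cite[Corollary~1.10]{MW}. The
center $Z$ consists of scalars, and the Fitting subgroup $E$ has
order prime to the characteristic. The group $E/Z$ is abelian, with
elementary abelian Sylow subgroups, and commutation is a
nondegenerate alternating form on it. Finally, $\C_H(E)=Z$ and
$\C_H(E/Z)=E$. It follows that on the natural module $W$,
\begin{equation}\label{quarter}
  \dim[W,y]\geq\tfrac14\dim W\quad\text{for all } 1\neq y\in H .
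\end{equation}
Indeed, this is clear for scalars. Otherwise $u=[y,e]\neq1$ for some
$e\in E$. Either $u$ is a scalar, or $u$ is conjugate in $E$ to
$\zeta u$ for a scalar $\zeta\neq1$. In both cases
$\frac12\dim W\leq\dim[W,u]\leq2\dim[W,y]$.

We come to the main step. In it, subgroups of profinite groups,
including commutator subgroups, are understood to be closed. The
first two steps of the proof use ideas from the theory of just
infinite groups, due to Wilson~\cite{Wi71} and Reid~\cite{Re}.

\begin{prop}\label{prosolvable}
  Let $\Gamma$ be a prosolvable group such that
  \begin{equation}\tag{P}
    \text{all pronilpotent quotients of open subgroups of $\Gamma$
    are finite.}
  \end{equation}
  If some open normal subgroup of $\Gamma$ has a coset of finite
  exponent, then $\Gamma$ is finite.
\end{prop}
\begin{proof}
  Take an infinite counterexample with a coset $aF$ of exponent
  dividing $n$, where $n$ is as small as possible. Property~(P)
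  passes to open subgroups and to quotients, so we may assume
  $\Gamma=\gen{a}F$.

  By~(P), the terms $\Gamma^{(i)}$ of the derived series are open,
  and so they form a base of neighborhoods of $1$. In particular,
  $\Gamma$ has finitely many open subgroups of each index. We say
  that subgroups $L_j$ \emph{converge} to $L$ if for every $i$ we
  have $L_j\Gamma^{(i)}=L\Gamma^{(i)}$ for all large $j$. By a
  diagonal argument, every sequence of subgroups has a convergent
  subsequence. We shall also use that if $R$ is a normal subgroup of
  a prosolvable group $N$ and $RN'=N$, then $R=N$.

  \begin{step}
    We may assume that $\C_\Gamma(K)=1$ for every open
    $K\unlhd\Gamma$, and that every nontrivial normal subgroup of an
    open subgroup of $\Gamma$ is open.
  \end{step}
  Let $N$ be the closure of the union of a chain of normal subgroups
  of infinite index. If $N$ were open, then $N'$ would be open, and
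  some member $R$ of the chain would satisfy $RN'=N$, which is
  impossible. By Zorn's lemma we may pass to an infinite quotient in
  which every nontrivial normal subgroup is open. If now
  $\C_\Gamma(K)\neq1$, then $K\cap\C_\Gamma(K)$ is open and abelian,
  contrary to~(P).

  Suppose that $B\neq1$ is normal of infinite index in an open
  subgroup $U$. Choose an open $K\unlhd\Gamma$ inside $U\cap F$. As
  $B$ does not centralize $K$, we have $B\cap K\neq1$. This subgroup
  has finitely many conjugates, all normal in $K$. Let $D$ be a
  minimal nontrivial intersection of some of them. The distinct
  conjugates $D_1,\dots,D_k$ of $D$ intersect trivially in pairs,
  and so they commute. Their product $M$ is open, and it is direct
  because $\Z(M)=1$. Since $D$ has infinite index, $k>1$.

  The coset $aF$ generates $\Gamma$. So we may assume that some
  $g\in aF$ moves $D_1$ in a cycle of length $d>1$. Then $d$ divides
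  $n$. By~\eqref{power}, the image of $g^dM$ in the infinite group
  $\gen{g^d}M/D_2\dotsm D_k$ has exponent dividing $n/d$. This
  contradicts the choice of $n$.

  \begin{step}
    Let $U$ be open, and let $N_j\unlhd U$ with
    $\abs{U:N_j}\to\infty$. Then each $z\neq1$ lies in only finitely
    many $N_j$.
  \end{step}
  Otherwise we may assume that all $N_j$ contain $z$ and that they
  converge to some $N$. Then $1\neq N\unlhd U$, so $N$ is open.
  Taking $\Gamma^{(i)}\leq N'$, we get $N_jN'=N$ and thus $N_j=N$
  for large $j$, a contradiction.

  \begin{step}
    Let $g\in\Gamma$ have finite order. For all but finitely many
    open subgroups $L$, the element $g$ has a regular cycle on the
    cosets of $L$.
  \end{step}
  Let $L_1,L_2,\dots$ be distinct open subgroups converging to a
  subgroup $L$. It suffices to show that $\gen{g}\cap L_j^y=1$ for
  some $j$ and some $y\in\Gamma$.

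  Assume first that $L$ has infinite index. For $z\neq1$, the closed
  set $\{y\in\Gamma\mid z\in L^y\}$ has empty interior. For if it
  contained $yK$ with $K\unlhd\Gamma$ open, then $[K,z]$ would be a
  normal subgroup of $K$ inside $L^y$, whereas $[K,z]$ is nontrivial
  and hence open by Step~1. So $\gen{g}\cap L^y=1$ for some $y$.
  Then $\gen{g}\cap L^y\Gamma^{(i)}=1$ for some $i$, and
  $L_j^y\leq L^y\Gamma^{(i)}$ for large~$j$.

  Now assume that $L$ is open. For large $j$, the group $L_j$ lies
  in a maximal subgroup $M_j$ of $L$. The $M_j$ converge to $L$, so
  $\abs{L:M_j}\to\infty$. By Step~2, the cyclic group
  $\gen{g}\cap L$ acts faithfully on the cosets of $M_j$ in $L$ for
  large $j$. A finite solvable primitive permutation group is
  affine. So Lemma~\ref{affine} yields $y\in L$ with
  $\gen{g}\cap M_j^y=1$. This proves Step~3.

  \medskip
  Fix $g\in aF$ of largest order, say $m$, and an open
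  $K\unlhd\Gamma$ with $K\leq F$ and $\gen{g}\cap K=1$. All elements
  of $gK$ then have order $m$. Consider the chief factors of
  $\Gamma$ between open normal subgroups contained in $K$. Extend
  the scalars of each to the algebraic closure, and let
  $\mathcal{X}$ be the collection of all irreducible constituents of
  the resulting modules. By~\eqref{power},
  \begin{equation}\label{norm}
    1+g+\dots+g^{m-1}\ \text{ annihilates every } X\in\mathcal{X}.
  \end{equation}
  Each $X$ is induced from a primitive module $W$ of an open
  subgroup $L$. By~\eqref{norm}, $g$ has no regular cycle on the
  cosets of $L$. So only finitely many $L$ occur. We replace $K$ by
  an open normal subgroup lying in all of them, and make
  $\mathcal{X}$ smaller accordingly.

  Each $W$ is now homogeneous as a $K$-module. Thus~\eqref{quarter}
  shows that
  \begin{equation}\label{large}
    [Y,y]=0\quad\text{or}\quad\dim[Y,y]\geq\tfrac14\dim Y
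  \end{equation}
  whenever $y\in K$ and $Y$ is an irreducible $K$-constituent of a
  member of $\mathcal{X}$.

  The groups that $K$ induces on the members of $\mathcal{X}$ have
  unbounded derived length. Otherwise some term of the derived
  series of $K$ would centralize all the chief factors considered,
  and would be an open pronilpotent subgroup. Also, $K$ has the same
  derived length on $X$ as on $W$. So we can fix one subgroup $L$,
  and primitive $L$-modules $W_j$ inducing to members of
  $\mathcal{X}$, such that the derived length of the image $H_j$ of
  $L$ on $W_j$ tends to infinity.

  Let $E_j$ and $Z_j$ be the Fitting subgroup and the center of
  $H_j$. Since $E_j/Z_j$ is self-centralizing, it has a Sylow
  subgroup $U_j$ on which the derived length of $L$ tends to
  infinity. We regard $U_j$ as a symplectic space over a prime
  field. Write $\gen{g}\cap L=\gen{h}$.

  \begin{step}
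    If $1\neq z\in\gen{h}$, then $\dim[U_j,z]\to\infty$.
  \end{step}
  Among the $K$-composition factors of $U_j$ over the algebraic
  closure, let $Y_j$ be one on which the image of $K$ has largest
  order. These orders tend to infinity. Otherwise one open subgroup
  of $K$ would act unipotently on infinitely many $U_j$, and by~(P)
  the image of $L$ on these $U_j$ would have bounded order.

  As the derived series of $K$ consists of open subgroups, the
  derived length of $K$ on $Y_j$ tends to infinity as well. The
  derived length of a solvable linear group is bounded in terms of
  its degree (Zassenhaus), so $\dim Y_j\to\infty$.

  Since $[E_j,K]$ lies in the image of $K$, the nontrivial
  $K$-composition factors of $U_j$ are chief factors of a finite
  quotient of $K$. By the Jordan--H\"older theorem, \eqref{large}
  therefore applies to $Y_j$ for large $j$. By Step~1 there is
  $k\in K$ with $y=[z,k]\neq1$. By Step~2, $y$ acts nontrivially on
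  $Y_j$ for large $j$, and then
  \[ 2\dim[U_j,z]\geq\dim[U_j,y]\geq\tfrac14\dim Y_j . \]

  \begin{step}
    For large $j$, there is an $h$-invariant totally isotropic
    subspace $A$ of $U_j$ on which $\gen{h}$ acts faithfully.
  \end{step}
  Take $j$ such that $\dim[U_j,z]>m^2+2m$ for all
  $1\neq z\in\gen{h}$. We start with $A=0$ and treat these elements
  $z$ in turn, increasing $\dim A$ by at most $m$ each time. At each
  stage, $A^\perp$ has a subspace of dimension greater than $2m$
  that meets $\C_{U_j}(z)$ trivially. By the Chevalley--Warning
  theorem, this subspace contains a nonzero solution $u$ of the
  quadratic equations $(u,u^{h^i})=0$, $1\leq i\leq m$. We add the
  span of the $u^{h^i}$ to~$A$. The new space is again $h$-invariant
  and totally isotropic, and $z$ acts nontrivially on it.

  \begin{step}
    The final contradiction.
  \end{step}
  The preimage of $A$ in $E_j$ is abelian. Its linear characters
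  extending the scalar character of $Z_j$ form an affine space over
  the dual of $A$. The form is nondegenerate, so $E_j$ permutes
  these characters transitively, and all of them occur in~$W_j$. The
  group $\gen{h}$ acts faithfully on this affine space, and $h$ has
  a regular cycle there by Lemma~\ref{affine}.

  Let $w\in W_j$ be an eigenvector for a character in that cycle.
  The images of $w$ under the elements of $\gen{h}$ are linearly
  independent. Hence $w,w^g,\dots,w^{g^{m-1}}$ are linearly
  independent in the module induced from $W_j$. This
  contradicts~\eqref{norm}.
\end{proof}

\begin{thm}\label{finite}
  Let $N$ be a periodic locally graded normal subgroup of a group
  $G$. If some coset of $N$ has finite exponent, then $N$ is locally
  finite. Equivalently, a periodic locally graded group with a
  splitting automorphism is locally finite.
\end{thm}
\begin{proof}
  Let $aN$ have exponent dividing $n$. Every finite subset of $N$
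  lies in a finitely generated $a$-invariant subgroup $H$ of $N$.
  Let $\Gamma$ be the profinite completion of $\gen{a}H$, and let
  $F$ be the closure of the image of $H$. Then $F$ is open and is
  the profinite completion of $H$. By continuity, $aF$ has exponent
  dividing $n$.

  Let $U\leq F$ be an open normal subgroup of $\Gamma$. It has a
  dense, $a$-invariant, finitely generated periodic subgroup. So its
  abelianization is finite, and its largest pro-$p$ quotient is
  trivial for almost all $p$. For the other primes this quotient is
  finite, by Lemma~\ref{prop}. Every open subgroup of $\Gamma$
  contains such a $U$, so $\Gamma$ has property~(P).

  Put $F_0=F$. Let $F_i/R_i$ be the largest prosolvable quotient of
  $F_i$, and let $F_{i+1}$ be the intersection in $R_i$ of all open
  normal subgroups with nonabelian simple quotient. These subgroups
  are normal in $\Gamma$. If $F_i$ is open, then so is $R_i$, by
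  Proposition~\ref{prosolvable} applied to $\gen{a}F_i/R_i$. In that
  case $R_i$ is topologically finitely generated, and its nonabelian
  simple quotients have bounded order by Lemma~\ref{bounded}(i). So
  $F_{i+1}$ is open. By induction, all $R_i$ are open.

  Let $l=\lfloor\log_2n\rfloor$. If $U\leq F$ is open and normal in
  $\Gamma$, then $\lambda(F/U)\leq l$ by Lemma~\ref{bounded}(ii),
  and so $R_l\leq U$. Hence $R_l=1$ and $F$ is finite. The kernel of
  $H\to F$ is thus finitely generated and has no proper subgroup of
  finite index. It is trivial because $N$ is locally graded.
  Therefore $H$ is finite.
\end{proof}

\begin{cor}
  A periodic residually finite group is locally finite if the
  element orders are bounded on some coset of a subgroup of finite
  index.
\end{cor}
\begin{proof}
  Apply Theorem~\ref{finite} to the core of that subgroup.
\end{proof}

\section{Solvability}
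The exponent condition already leads to a characteristic section of
a very simple kind.

\begin{prop}\label{section}
  Let $N$ be a locally finite normal subgroup of $G$ with a coset of
  finite exponent. If $N$ is not locally solvable, then there are a
  finite nonabelian simple group $S$ and characteristic subgroups
  $N^\circ<N^*$ of $N$ such that every finite subset of
  $N^*/N^\circ$ lies in a subgroup isomorphic to a finite direct
  power of $S$.
\end{prop}
\begin{proof}
  Let $aN$ have exponent dividing $n$. Then $N$ is the union of its
  finite $a$-invariant subgroups. A simple section of a finite group
  is a section of one of its composition factors. So by
  Lemma~\ref{bounded}(i) we can choose $S$ of largest order among
  the nonabelian simple sections of finite subgroups of $N$. A
  section of a finite subgroup of $N$ then involves $S$ if and only
  if it has $S$ as a composition factor.

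  For finite $F\leq N$, let $F^*$ be the smallest normal subgroup
  such that $F/F^*$ does not involve $S$. Then $F^{**}=F^*$. Let
  $F^\circ$ be the intersection in $F^*$ of the kernels of all
  epimorphisms $F^*\to S$, so that $F^*/F^\circ$ is a direct power
  of $S$. If $F\leq F_1$, then $F^*\leq F_1^*$. An epimorphism
  $F_1^*\to S$ maps $F^*$ onto $S$ or onto $1$, because proper
  subgroups of $S$ do not involve $S$. Hence also
  $F^\circ\leq F_1^\circ$.

  For an arbitrary subgroup $H\leq N$ we can now define
  characteristic subgroups $H^*=\bigcup F^*$ and
  $H^\circ=\bigcup F^\circ$, where $F$ runs over the finite
  subgroups of $H$. Both operations commute with directed unions.
  The group $N^*/N^\circ$ is a directed union of quotients of the
  groups $F^*/F^\circ$, and these quotients are direct powers
  of~$S$.

  It remains to show that $N^\circ\neq N^*$. Suppose that $F$ is
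  finite, and that $F/R$ has a normal subgroup with solvable
  quotient which is a direct product of nonabelian simple groups.
  Then $F^\circ\leq R$. It follows that $\lambda(F)+1$ applications
  of the operation $\circ$ take $F$ to $1$. By
  Lemma~\ref{bounded}(ii), finitely many applications take $N$
  to~$1$. But $(N^*)^\circ=N^\circ$ and $N^*\neq1$. If $N^\circ$
  were equal to $N^*$, the process would stop at $N^*$.
\end{proof}

\begin{thm}\label{solvable}
  Let $N$ be a locally graded normal subgroup of a periodic
  group~$G$. If some coset of $N$ lies in a conjugacy class of $G$,
  then $N$ is locally finite and locally solvable.
\end{thm}
\begin{proof}
  \setcounter{step}{0}
  Let $aN$ be fused. It has finite exponent, so $N$ is locally
  finite by Theorem~\ref{finite}. Suppose that $N$ is not locally
  solvable. With the notation of Proposition~\ref{section}, replace
  $G$ by $G/N^\circ$ and $N$ by $N^*/N^\circ$. Then every finite
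  $F\leq N$ lies in a direct power of $S$. So $F^\circ=1$, and $F^*$
  is itself a direct power of $S$.

  Call a subgroup of $N$ \emph{admissible} if it is $a$-invariant
  and isomorphic to $S^k$ for some $k\geq1$. Such subgroups exist:
  take $F^*$ for a large finite $a$-invariant $F$. The cycles of $a$
  on the simple factors of admissible subgroups have length at most
  the order of $a$. Let $d$ be the largest length that occurs. Fix
  an admissible $D$ and a factor $S_1$ of $D$ in a cycle of length
  $d$.

  Let $\alpha$ be the automorphism of $S_1$ induced by $a^d$. By the
  theorem quoted in Example~\ref{finitecase}, there is $x\in S_1$
  such that $\alpha x$ is not conjugate to $\alpha$ in $\Aut(S_1)$.
  Choose $g\in G$ with $a^g=ax$.

  \begin{step}
    Some admissible subgroup $E\geq D$ is normalized by $g$.
  \end{step}
  The elements $a$ and $g$ have finite order and commute modulo $N$.
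  So $N$ has finite index in $\gen{a,g}N$, and $H=\gen{a,g,D}$ is
  finite. Take $E=(H\cap N)^*$. It is normal in $H$ and contains
  $D^*=D$.

  \medskip
  Consider a cycle of length $l$ of an automorphism $\beta$ on the
  simple factors of $E$. Its \emph{type} consists of $l$ and of the
  conjugacy class in $\Aut(S)$ determined by the action of $\beta^l$
  on a factor in the cycle. This does not depend on the factor or on
  its identification with $S$. By Step~1, $a$ and $ax$ induce
  conjugate automorphisms of $E$. So they have the same number of
  cycles of each type. As $x\in E$, they also induce the same
  permutation of the factors.

  \begin{step}
    On passing from $a$ to $ax$, each cycle either keeps its type or
    changes from type $(d,\alpha)$ to type $(d,\alpha x)$. The
    second case occurs.
  \end{step}
  Let $T$ be a simple factor of $E$. The projection $D\to T$ is
  either trivial, or maps one factor of $D$ isomorphically onto $T$
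  and kills the others. In the second case we say that $T$
  \emph{lies over} that factor. This relation is compatible with the
  action of $a$. If no factor in a cycle lies over $S_1$, then $x$
  centralizes these factors, and the type does not change.

  At least one factor of $E$ lies over $S_1$. Let $T$ be any such
  factor. The length of its cycle is a multiple of $d$, and so it
  equals $d$ by maximality. The projection $S_1\to T$ is an
  isomorphism commuting with $a^d$, so the cycle has type
  $(d,\alpha)$ for~$a$. The elements $x^a,\dots,x^{a^{d-1}}$ lie in
  other factors of $D$ and centralize $T$. By~\eqref{power},
  $(ax)^d$ acts on $T$ as $a^dx$. So the cycle has type
  $(d,\alpha x)$ for $ax$.

  \medskip
  By Step~2, $ax$ has fewer cycles of type $(d,\alpha)$ than $a$
  has. This contradiction completes the proof.
\end{proof}

Example~\ref{hotel} shows how the final count breaks down when the
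conjugating element may have infinite order.

\begin{cor}\label{anticentral}
  A periodic locally graded group with an anticentral element is
  locally finite and locally solvable. In particular, every locally
  finite group with an anticentral element is locally solvable.
\end{cor}
\begin{proof}
  By Theorem~\ref{solvable}, $G'$ is locally finite and locally
  solvable. As $G/G'$ is periodic and abelian, $G$ is locally
  finite, and its finite subgroups are solvable.
\end{proof}

Recall that $(G,N)$ is a \emph{Camina pair} if $N$ is a proper
nontrivial normal subgroup of $G$ and every coset other than $N$ is
fused. Theorem~\ref{solvable} shows that $N$ is then locally finite
and locally solvable, provided that $G$ is periodic and $N$ is
locally graded.

We do not know whether the groups in Corollary~\ref{anticentral} are
even solvable. Applied to restricted direct products, a positive
answer would bound the derived length of a finite group with a fixed
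point free automorphism in terms of the order of that automorphism.
The arguments above give no information on derived lengths.

\begin{thebibliography}{99}

\bibitem{BZ} Yu.~A. Bahturin and M.~V. Zaicev,
  \emph{Identities of graded algebras},
  J. Algebra \textbf{205} (1998), 1--12.

\bibitem{DDMS} J.~D. Dixon, M.~P.~F. du Sautoy, A.~Mann and D.~Segal,
  \emph{Analytic pro-$p$ groups}, 2nd ed.,
  Cambridge University Press, 1999.

\bibitem{Er12} K.~Ersoy,
  \emph{Infinite groups with an anticentral element},
  Comm. Algebra \textbf{40} (2012), 4627--4638.

\bibitem{Er16} K.~Ersoy,
  \emph{Finite groups with a splitting automorphism of odd order},
  Arch. Math. (Basel) \textbf{106} (2016), 401--407.

\bibitem{FKS} B.~Fein, W.~M. Kantor and M.~Schacher,
  \emph{Relative Brauer groups II},
  J. Reine Angew. Math. \textbf{328} (1981), 39--57.

\bibitem{GPS} M.~Giudici, C.~E. Praeger and P.~Spiga,
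  \emph{Finite primitive permutation groups and regular cycles of
  their elements}, J. Algebra \textbf{421} (2015), 27--55.

\bibitem{GN} R.~M. Guralnick and G.~Navarro,
  \emph{Squaring a conjugacy class and cosets of normal subgroups},
  Proc. Amer. Math. Soc. \textbf{144} (2016), 1939--1945.

\bibitem{HH} P.~Hall and G.~Higman,
  \emph{On the $p$-length of $p$-soluble groups and reduction
  theorems for Burnside's problem},
  Proc. London Math. Soc. (3) \textbf{6} (1956), 1--42.

\bibitem{HLM} M.~Herzog, P.~Longobardi and M.~Maj,
  \emph{On infinite Camina groups},
  Comm. Algebra \textbf{39} (2011), 4403--4419.

\bibitem{Ke} O.~H. Kegel,
  \emph{Die Nilpotenz der $H_p$-Gruppen},
  Math. Z. \textbf{75} (1961), 373--376.

\bibitem{KS} E.~I. Khukhro and P.~Shumyatsky,
  \emph{Nonsoluble and non-$p$-soluble length of finite groups},
  Israel J. Math. \textbf{207} (2015), 507--525.

\bibitem{Lad} F.~Ladisch,
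  \emph{Groups with anticentral elements},
  Comm. Algebra \textbf{36} (2008), 2883--2894.

\bibitem{LS} M.~Larsen and A.~Shalev,
  \emph{Words, Hausdorff dimension and randomly free groups},
  Math. Ann. \textbf{371} (2018), 1409--1427.

\bibitem{MW} O.~Manz and T.~R. Wolf,
  \emph{Representations of solvable groups},
  Cambridge University Press, 1993.

\bibitem{Re} C.~D. Reid,
  \emph{On the structure of just infinite profinite groups},
  J. Algebra \textbf{324} (2010), 2249--2261.

\bibitem{Sh} A.~Shalev,
  \emph{Centralizers in residually finite torsion groups},
  Proc. Amer. Math. Soc. \textbf{126} (1998), 3495--3499.

\bibitem{Wi71} J.~S. Wilson,
  \emph{Groups with every proper quotient finite},
  Proc. Cambridge Philos. Soc. \textbf{69} (1971), 373--391.

\bibitem{Wi83} J.~S. Wilson,
  \emph{On the structure of compact torsion groups},
  Monatsh. Math. \textbf{96} (1983), 57--66.

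\bibitem{WZ} J.~S. Wilson and E.~I. Zelmanov,
  \emph{Identities for Lie algebras of pro-$p$ groups},
  J. Pure Appl. Algebra \textbf{81} (1992), 103--109.

\bibitem{Ze90} E.~I. Zelmanov,
  \emph{Solution of the restricted Burnside problem for groups of
  odd exponent}, Math. USSR-Izv. \textbf{36} (1991), 41--60.

\bibitem{Ze91} E.~I. Zelmanov,
  \emph{A solution of the restricted Burnside problem for
  $2$-groups}, Math. USSR-Sb. \textbf{72} (1992), 543--565.

\bibitem{Ze92} E.~I. Zelmanov,
  \emph{On periodic compact groups},
  Israel J. Math. \textbf{77} (1992), 83--95.

\bibitem{Ze17} E.~Zelmanov,
  \emph{Lie algebras and torsion groups with identity},
  J. Comb. Algebra \textbf{1} (2017), 289--340.

\end{thebibliography}
\end{document}
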